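\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Multiplicative forms as parallel sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Cabrera that
identifies multiplicative forms on a source-simply-connected Lie
groupoid with IM forms on its Lie algebroid. The three equations
satisfied by an IM form produce, in turn, a vector bundle over the
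groupoid, a connection along the source fibres, and the flatness of
this connection. The multiplicative form is a parallel section. The
argument uses only Cartan calculus and parallel transport, and the
groupoid need not be Hausdorff.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this note is the reconstruction of multiplicative forms
from infinitesimal data. Let $\G$ be a Lie groupoid over $M$, and let
$m,\pr_1,\pr_2:\G^{(2)}\to\G$ send a composable pair to its product
and to its two factors. A form $\omega\in\Omega^k(\G)$ is
\textit{multiplicative} when $m^*\omega=\pr_1^*\omega+\pr_2^*\omega$.

Reconstruction results first arose in Poisson geometry. They provide
the symplectic groupoid of an integrable Poisson manifold
\cite{CaFe,MX}, the presymplectic groupoids of twisted Dirac
structures \cite{BCWZ,BCO}, and the connection 1-forms used in
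prequantization \cite{Cr2}. The general statement is the main theorem
of Bursztyn and Cabrera \cite{BC}; it also follows from work of Arias
Abad and Crainic \cite{AC}. To recall it, let $A\to M$ be the Lie
algebroid of $\G$, with anchor $\rho$, and let $k\geq 1$. An
\textit{IM $k$-form} consists of vector-bundle maps
$\mu:A\to\wedge^{k-1}T^*M$ and $\nu:A\to\wedge^kT^*M$ such that
\begin{align}
i_{\rho(u)}\mu(v)&=-i_{\rho(v)}\mu(u),\label{eq:IM1}\\
\mu([u,v])&=\Lie_{\rho(u)}\mu(v)-i_{\rho(v)}\dd\mu(u)
 -i_{\rho(v)}\nu(u),\label{eq:IM2}\\
\nu([u,v])&=\Lie_{\rho(u)}\nu(v)-i_{\rho(v)}\dd\nu(u)\label{eq:IM3}
\end{align}
for all $u,v\in\Gamma(A)$. The theorem (Theorem~\ref{thm:main} below)
says that, if $\G$ is source-simply-connected, then contracting
$\omega$ and $\dd\omega$ with elements of $A$ and restricting to $TM$
gives a bijection from multiplicative $k$-forms to IM $k$-forms.

The proofs known to us transfer the problem to an auxiliary object and
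apply an integration theorem there. This object is the groupoid
$\oplus^kT\G$ in \cite{BC,BD}, the jet groupoid in \cite{CSS}, and the
Weil algebra in \cite{AC}. Most of the work goes into the transfer.

We work on $\G$ itself. It is known \cite[Cor.~3.13]{BD} that the
multiplicative form we are looking for is characterized by the
equations
\[
\epsilon^*\omega=0,\qquad i_{u^r}\omega=\tar^*\mu(u),\qquad
\Lie_{u^r}\omega=\tar^*(\dd\mu(u)+\nu(u)),
\]
where $\epsilon$ is the unit map, $\tar$ is the target map, and $u^r$
is the right-invariant vector field of $u\in\Gamma(A)$. Our point is
that these equations can be solved directly. The second one is
algebraic, and by \eqref{eq:IM1} it defines an affine subbundle of
$\wedge^kT^*\G$. By \eqref{eq:IM2}, the third one asks that $\omega$ be
parallel for a connection on this subbundle along the source fibres.
By \eqref{eq:IM3}, the connection is flat. The first equation selects
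one initial value on each source fibre, so $\omega$ is obtained by
parallel transport. The construction involves no choices, and we use no
integration theorem for Lie algebroids, their morphisms or their
cocycles.

Section~\ref{sec:subm} contains two standard facts about submersions.
In Section~\ref{sec:system} we prove the characterization above, and
deduce that a multiplicative form gives an IM form and is determined by
it. Section~\ref{sec:int} constructs the flat connection, completes the
proof of Theorem~\ref{thm:main}, and draws some consequences.
Section~\ref{sec:rel} compares the argument with earlier ones.

\subsection*{Notation and conventions}

We keep the conventions of \cite{BC}. The source and target maps are
$\sour$ and $\tar$, the product $gh$ is defined when
$\sour(g)=\tar(h)$, and $A=\ker(T\sour)|_M$. The base $M$ and the
$\sour$-fibres are Hausdorff, but $\G$ need not be. We call $\G$
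\textit{source-connected} if its $\sour$-fibres are connected, and
\textit{source-simply-connected} if they are also simply connected.

Right translation $u(\tar(g))\mapsto u^r(g)$ is an isomorphism
$\tar^*A\cong\ker(T\sour)$. We have $[u^r,v^r]=[u,v]^r$, and $u^r$ is
$\tar$-related to $\rho(u)$. Hence, on differential forms,
\begin{equation}\label{eq:rules}
i_{u^r}\tar^*=\tar^*i_{\rho(u)},\qquad
\Lie_{u^r}\tar^*=\tar^*\Lie_{\rho(u)},\qquad
i_{[u,v]^r}=\Lie_{u^r}i_{v^r}-i_{v^r}\Lie_{u^r}.
\end{equation}
Since $\epsilon^*\tar^*=\mathrm{id}$, the map $\tar^*$ is injective.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Forms and connections along a submersion}\label{sec:subm}

In this section $p:P\to N$ is a submersion with connected fibres and
$\sigma:N\to P$ is a smooth section. A \textit{box} is a chart
$V\times B$ of $P$, with coordinates $(x,y)$, where $V$ is a chart of
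$N$, $B$ is an open ball, and $p(x,y)=x$. Its \textit{plaques}
$\{x\}\times B$ are open in the fibres of $p$. Given a cover of $P$ by
boxes, we have:
\begin{itemize}
\item[$(*)$] if $W\subseteq P$ contains $\sigma(N)$ and every plaque
that it meets, then $W=P$.
\end{itemize}
Indeed, $W$ meets each fibre in a nonempty subset that is open and
closed.

\begin{lemma}\label{lem:vanish}
Let $\eta$ be a differential form on $P$ such that $\sigma^*\eta=0$,
and such that $i_X\eta=0$ and $i_X\dd\eta=0$ for all $X\in\ker(Tp)$.
Then $\eta=0$.
\end{lemma}

\begin{proof}
In a box, $i_X\eta=0$ gives $\eta=\sum_I\eta_I(x,y)\,\dd x^I$, and then
$i_X\dd\eta=0$ says that the $\eta_I$ do not depend on $y$. The
condition $\sigma^*\eta=0$ says that the $\eta_I$ vanish at points of
$\sigma(N)$. Now apply $(*)$ to the zero set of $\eta$.
\end{proof}

A \textbf{connection along the fibres} on a vector bundle $E\to P$ is
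defined like an ordinary connection on local sections, except that
$\nabla_X$ is given only for $X\in\ker(Tp)$. It restricts to an
ordinary connection over each fibre of $p$, and it is \textbf{flat} if
these restrictions are flat.

\begin{lemma}\label{lem:parallel}
Let $E\to P$ carry a flat connection along the fibres, and let $e_0$ be
a smooth section of $\sigma^*E$. Suppose that each $e_0(x)$ is fixed by
the holonomy of $p^{-1}(x)$, which is automatic if the fibres are
simply connected. Then $E$ has a smooth parallel section $e$ with
$e\circ\sigma=e_0$.
\end{lemma}

\begin{proof}
Parallel transport of $e_0(x)$ defines $e$ on $p^{-1}(x)$. Let $W$ be
the set of points of $P$ near which $e$ is smooth. We must show that
$W=P$.

Cover $P$ by boxes over which $E$ is trivial, and let $V\times B$ be
one of them. Suppose that $x\mapsto e(x,\tau(x))$ is smooth for some
smooth map $\tau:V'\to B$, with $V'\subseteq V$ open. Then $e$ is
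smooth on $V'\times B$. Indeed, $e(x,y)$ is obtained from
$e(x,\tau(x))$ by transport along the segment from $\tau(x)$ to $y$,
that is, by solving a linear ODE that depends smoothly on $(x,y)$.
Taking for $\tau$ the local expression of $\sigma$, we get
$\sigma(N)\subseteq W$. Taking $\tau$ constant, we see that $W$
contains every plaque that it meets. So $W=P$ by $(*)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicativity as a differential equation}\label{sec:system}

From now on $\G$ is source-connected. The pair of vector-bundle maps
\textbf{associated} with a form $\omega\in\Omega^k(\G)$ is
\begin{equation}\label{eq:munu}
\mu(u)=\epsilon^*(i_{u^r}\omega),\qquad
\nu(u)=\epsilon^*(i_{u^r}\dd\omega).
\end{equation}

\subsection{The equations}

By Cartan's formula, the next result is equivalent to
\cite[Cor.~3.13]{BD}. We give a direct proof.

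\begin{proposition}\label{prop:system}
Let $\mu:A\to\wedge^{k-1}T^*M$ and $\nu:A\to\wedge^kT^*M$ be
vector-bundle maps. A form $\omega\in\Omega^k(\G)$ is multiplicative
with associated pair $(\mu,\nu)$ if and only if, for all
$u\in\Gamma(A)$,
\begin{equation}\label{eq:system}
\epsilon^*\omega=0,\qquad i_{u^r}\omega=\tar^*\mu(u),\qquad
i_{u^r}\dd\omega=\tar^*\nu(u).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=m^*-\pr_1^*-\pr_2^*$, an operator that commutes with $\dd$.
The fibres of the submersion $\pr_2:\G^{(2)}\to\G$ are copies of
$\sour$-fibres, so they are connected. Their tangent spaces are spanned
by the vector fields $\tilde u=(u^r,0)$. The section
$\sigma(h)=(\epsilon(\tar(h)),h)$ of $\pr_2$ satisfies
$m\circ\sigma=\mathrm{id}$ and $\pr_1\circ\sigma=\epsilon\circ\tar$.
The field $\tilde u$ is $\pr_1$-related to $u^r$, $\pr_2$-related to
$0$ and, by right invariance, $m$-related to $u^r$. Therefore every
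form $\beta$ on $\G$ satisfies
\begin{equation}\label{eq:delta}
\sigma^*\delta\beta=-\tar^*\epsilon^*\beta,\qquad
i_{\tilde u}\delta\beta=(m^*-\pr_1^*)\,i_{u^r}\beta .
\end{equation}

If $\delta\beta=0$, the first identity gives $\epsilon^*\beta=0$. The
second, pulled back by $\sigma$, gives
$i_{u^r}\beta=\tar^*\epsilon^*(i_{u^r}\beta)$. For multiplicative
$\omega$ we may take $\beta=\omega$ and $\beta=\dd\omega$, and
\eqref{eq:system} follows.

Conversely, assume \eqref{eq:system}. Applying $\epsilon^*$ gives
\eqref{eq:munu}. Since $\tar\circ m=\tar\circ\pr_1$, the identities
\eqref{eq:delta} show that $\sigma^*\delta\omega$,
$i_{\tilde u}\delta\omega$ and $i_{\tilde u}\dd\delta\omega$ all
vanish. By Lemma~\ref{lem:vanish}, $\delta\omega=0$.
\end{proof}

\subsection{The IM form of a multiplicative form}

The IM equations are the compatibility conditions of
\eqref{eq:system}.

\begin{corollary}\label{cor:diff}
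The pair associated with a multiplicative $k$-form $\omega$ is an IM
$k$-form, and it determines $\omega$.
\end{corollary}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:rules},
$\tar^*(i_{\rho(u)}\mu(v))=i_{u^r}i_{v^r}\omega$. This is
skew-symmetric in $u$ and $v$, which proves \eqref{eq:IM1}. Next, every
form $\beta$ on $\G$ satisfies
\[
i_{[u,v]^r}\beta=\Lie_{u^r}i_{v^r}\beta-i_{v^r}\dd\, i_{u^r}\beta
-i_{v^r}i_{u^r}\dd\beta .
\]
For $\beta=\omega$ this is the pullback of \eqref{eq:IM2} by $\tar$,
and for $\beta=\dd\omega$ it is the pullback of \eqref{eq:IM3}.
Finally, the difference of two solutions of \eqref{eq:system} is zero
by Lemma~\ref{lem:vanish}, with $p=\sour$ and $\sigma=\epsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integration by parallel transport}\label{sec:int}

Fix an IM $k$-form $(\mu,\nu)$ and set $D(u)=\dd\mu(u)+\nu(u)$, as in
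\cite{CSS}. Then \eqref{eq:IM2} reads
\begin{equation}\label{eq:D1}
\mu([u,v])=\Lie_{\rho(u)}\mu(v)-i_{\rho(v)}D(u).
\end{equation}
Apply $\dd$ to this equation and add \eqref{eq:IM3}. Since
$\dd\nu(u)=\dd D(u)$, the result is
\begin{equation}\label{eq:D2}
D([u,v])=\Lie_{\rho(u)}D(v)-\Lie_{\rho(v)}D(u).
\end{equation}

\subsection{The vector bundle}

We make the second equation in \eqref{eq:system} linear by adding a
scalar unknown. For $g\in\G$, let
\[
E_g=\bigl\{(\alpha,c)\in\wedge^kT_g^*\G\oplus\R \;\bigm|\;
i_{u^r}\alpha=c\,(\tar^*\mu(u))_g\ \text{ for all }u\in\Gamma(A)\bigr\}.
\]
The elements with $c=0$ are the $k$-covectors annihilated by
$\ker(T\sour)$. They form a vector bundle $H$, which pullback by
$T\sour$ identifies with $\sour^*(\wedge^kT^*M)$.

\begin{lemma}\label{lem:bundle}
$E$ is a smooth subbundle of $\wedge^kT^*\G\oplus\R$. Its restriction
to the units has a unique section $e_0=(\omega_0,1)$ with
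$\omega_0|_{TM}=0$, and $e_0$ is smooth.
\end{lemma}

\begin{proof}
We work near a point $g\in\G$. Let $u_1,\dots,u_n\in\Gamma(A)$ be a
frame near $\tar(g)$. Put $X_j=u_j^r$ and $\beta_j=\tar^*\mu(u_j)$, and
choose local 1-forms $\theta^j$ with $\theta^j(X_l)=\delta^j_l$. By
\eqref{eq:IM1}, $i_{X_l}\beta_j=-i_{X_j}\beta_l$. Define local
$k$-forms by $\alpha_0=0$ and
\[
\alpha_j=\alpha_{j-1}+\theta^j\wedge\gamma_j,\qquad\text{where }\;
\gamma_j=\beta_j-i_{X_j}\alpha_{j-1}.
\]
We claim that $i_{X_l}\alpha_j=\beta_l$ for $l\leq j$. If this holds
for $j-1$, then
\[
i_{X_l}\gamma_j=i_{X_l}\beta_j+i_{X_j}\beta_l=0\quad(l<j),\qquad
i_{X_j}\gamma_j=i_{X_j}\beta_j=0.
\]
So $i_{X_l}\alpha_j=i_{X_l}\alpha_{j-1}+\delta^j_l\gamma_j$ for
$l\leq j$, which gives the claim for $j$. Thus $(\alpha_n,1)$ takes
values in $E$, and near $g$ we have
$E=H\oplus\R\cdot(\alpha_n,1)$, a smooth subbundle.

At a unit $x$, restriction to $T_xM$ maps $H_x$ isomorphically onto
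$\wedge^kT_x^*M$, because $\sour\circ\epsilon=\mathrm{id}$. Hence
$(\alpha,c)\mapsto(\alpha|_{TM},c)$ is an isomorphism of vector bundles
$\epsilon^*E\to\wedge^kT^*M\oplus\R$, and $e_0$ is the preimage of
$(0,1)$.
\end{proof}

\subsection{The flat connection}

For $u\in\Gamma(A)$ and a local section $(\alpha,c)$ of $E$, put
\begin{equation}\label{eq:nabla}
\nabla_{u^r}(\alpha,c)=
\bigl(\Lie_{u^r}\alpha-c\,\tar^*D(u),\ \Lie_{u^r}c\bigr).
\end{equation}

\begin{lemma}\label{lem:flat}
Formula \eqref{eq:nabla} defines a flat connection on $E$ along the
$\sour$-fibres.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:nabla} is a section of $E$. Indeed, by
\eqref{eq:rules} and \eqref{eq:D1},
\begin{align*}
&i_{v^r}\bigl(\Lie_{u^r}\alpha-c\,\tar^*D(u)\bigr)\\
&\qquad=\Lie_{u^r}\bigl(c\,\tar^*\mu(v)\bigr)
 -c\,\tar^*\bigl(\mu([u,v])+i_{\rho(v)}D(u)\bigr)
=(\Lie_{u^r}c)\,\tar^*\mu(v).
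\end{align*}

The Leibniz rule in $(\alpha,c)$ is clear. For $f\in C^\infty(M)$ we
have
\[
\Lie_{(fu)^r}\alpha=(\tar^*f)\Lie_{u^r}\alpha
 +\tar^*\dd f\wedge i_{u^r}\alpha,\qquad
D(fu)=fD(u)+\dd f\wedge\mu(u).
\]
Since $i_{u^r}\alpha=c\,\tar^*\mu(u)$, the terms containing $\dd f$
cancel in \eqref{eq:nabla}, and
$\nabla_{(fu)^r}=(\tar^*f)\nabla_{u^r}$. So the value of
\eqref{eq:nabla} at $g$ depends on $u$ only through $u(\tar(g))$, or
equivalently through $u^r(g)$. Hence $\nabla$ is a connection along the
$\sour$-fibres.

Its curvature is a tensor, so it can be computed on right-invariant
fields. The second component of $\nabla_{u^r}\nabla_{v^r}(\alpha,c)$ is
$\Lie_{u^r}\Lie_{v^r}c$, and the first is
\[
\Lie_{u^r}\Lie_{v^r}\alpha-c\,\tar^*\Lie_{\rho(u)}D(v)
-\bigl((\Lie_{u^r}c)\,\tar^*D(v)+(\Lie_{v^r}c)\,\tar^*D(u)\bigr).
\]
The sum in parentheses is symmetric in $u$ and $v$. Skew-symmetrizing
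and using \eqref{eq:D2}, we obtain
$[\nabla_{u^r},\nabla_{v^r}]=\nabla_{[u,v]^r}$.
\end{proof}

\subsection{The correspondence}

We can now prove the main theorem of \cite{BC}.

\begin{theorem}[{\cite[Sec.~4.2]{BC}}]\label{thm:main}
Suppose that the Lie groupoid $\G$ is source-simply-connected, and let
$k\geq1$. Then the map $\omega\mapsto(\mu,\nu)$ defined by
\begin{align*}
\mu(u)(X_1,\dots,X_{k-1})&=\omega(u,X_1,\dots,X_{k-1}),\\
\nu(u)(X_1,\dots,X_k)&=\dd\omega(u,X_1,\dots,X_k),
\end{align*}
for $u\in A_x$ and $X_i\in T_xM$, is a bijection from the
multiplicative $k$-forms on $\G$ to the IM $k$-forms on $A$.
\end{theorem}

\begin{proof}
This is the map \eqref{eq:munu}. By Corollary~\ref{cor:diff}, it takes
values in IM forms and is injective. Given an IM $k$-form $(\mu,\nu)$,
take $E$, $e_0$ and $\nabla$ from Lemmas~\ref{lem:bundle} and
\ref{lem:flat}. By Lemma~\ref{lem:parallel}, $e_0$ extends to a smooth
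parallel section $(\omega,c)$ of $E$. The function $c$ is constant on
the $\sour$-fibres and equals $1$ on the units, so $c=1$. Then
$\epsilon^*\omega=0$ by the choice of $e_0$, and
$i_{u^r}\omega=\tar^*\mu(u)$ by the definition of $E$. Since
$(\omega,1)$ is parallel,
\[
i_{u^r}\dd\omega=\Lie_{u^r}\omega-\dd\,i_{u^r}\omega
=\tar^*\bigl(D(u)-\dd\mu(u)\bigr)=\tar^*\nu(u).
\]
By Proposition~\ref{prop:system}, $\omega$ is multiplicative with
associated pair $(\mu,\nu)$.
\end{proof}

We record two consequences of the argument.

\begin{itemize}
\item[(a)] Let $\omega$ be multiplicative and let
$\phi\in\Omega^{k+1}(M)$ be closed. The form
$\dd\omega-\sour^*\phi+\tar^*\phi$ is closed, its pullback by
$\epsilon$ is zero, and its contraction with $u^r$ is
$\tar^*(\nu(u)+i_{\rho(u)}\phi)$. By Lemma~\ref{lem:vanish},
$\dd\omega=\sour^*\phi-\tar^*\phi$ if and only if
$\nu(u)=-i_{\rho(u)}\phi$ for all $u$. This gives the correspondence
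for relatively closed forms of \cite{BCWZ,AC}.

\item[(b)] Suppose that $\G$ is only source-connected.
Lemmas~\ref{lem:bundle} and \ref{lem:flat} still apply. Holonomy
preserves $c$, and it acts trivially on $H$ because the sections
$(\sour^*\eta,0)$, $\eta\in\Omega^k(M)$, are parallel. So
$\gamma\mapsto\mathrm{hol}_\gamma(e_0(x))-e_0(x)$ is a homomorphism
\[
\mathrm{per}_x:\pi_1(\sour^{-1}(x),x)\longrightarrow
H_x\cong\wedge^kT_x^*M .
\]
An IM form comes from a multiplicative form on $\G$ if and only if all
the $\mathrm{per}_x$ vanish. Indeed, if they vanish, the proof of
Theorem~\ref{thm:main} applies unchanged. Conversely, a solution
$\omega$ of \eqref{eq:system} gives a parallel section $(\omega,1)$
extending $e_0$. In particular, the theorem holds whenever the
$\sour$-fibres are connected and have $H^1(\sour^{-1}(x);\R)=0$.
\end{itemize}

\begin{example}
Let $A=M\times\R$, with zero anchor and bracket. An IM $k$-form is an
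arbitrary pair $\mu\in\Omega^{k-1}(M)$, $\nu\in\Omega^k(M)$. On the
bundle of groups $M\times\R$, with fibre coordinate $y$, the solution
of \eqref{eq:system} is $\omega=\dd y\wedge\mu+y\,(\dd\mu+\nu)$. On
$M\times\R/\mathbb{Z}$, the period of the generating loop over $x$ is
$(\dd\mu+\nu)_x$. So the IM form integrates to this groupoid exactly
when $\nu=-\dd\mu$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with earlier proofs}\label{sec:rel}

Several of our ingredients are known. The identity
$i_{u^r}\omega=\tar^*\mu(u)$ and the content of
Corollary~\ref{cor:diff} go back to \cite[Sec.~3]{BCWZ} in the case of
relatively closed 2-forms. Proposition~\ref{prop:system} is a special
case of the characterization of multiplicative tensors by Bursztyn and
Drummond \cite[Thm.~3.11]{BD}. The operator $D$ and the equations
\eqref{eq:D1}, \eqref{eq:D2} appear in \cite{AC},
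\cite[Sec.~5]{BC} and \cite{CSS}. On $H$, the connection $\nabla$ is
the Bott connection of the source foliation, and the scalar $c$ is the
usual device for turning a 1-cocycle into an extension. What we have
not found in the literature is the existence proof by
Lemmas~\ref{lem:bundle} and \ref{lem:flat}. Together with
Lemma~\ref{lem:parallel}, it replaces the following steps.

\subsection{Tangent groupoids}
The proof in \cite{BC} encodes $(\mu,\nu)$ as a linear form on $A$ and
builds a Lie algebroid structure on $\oplus^kTA$. A computation on core
and linear sections shows that the IM equations make
$\oplus^kTA\to\R$ a morphism. This algebroid is identified with that of
$\oplus^kT\G$ by the canonical involution, and Lie's second theorem is
applied. One then checks that the resulting function is multilinear and
skew-symmetric, and recovers $(\mu,\nu)$ from it by tangent lifts. The
same scheme underlies \cite{BD} and the local formulas of \cite{CMS}.
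Here the unknown is a $k$-form from the start. All that remains of
these steps is Lemma~\ref{lem:parallel}, a linear case of the monodromy
argument behind Lie's second theorem.

\subsection{Jet groupoids}
Crainic, Salazar and Struchiner \cite[Sec.~4]{CSS}, who also allow
coefficients, integrate a cocycle on the jet algebroid $J^1A$. The
source fibres of $J^1\G$ may fail to be connected or simply connected.
So the cocycle is integrated on a covering groupoid, and it must be
shown to descend and to define a form on $\G$. Our transport takes
place in the source fibres of $\G$, where the hypothesis applies
directly.

\subsection{The Van Est isomorphism}
The route through \cite{AC} is the closest in spirit, since Van Est
theorems \cite{Cr1,AC,LM} also rest on solving equations along source
fibres. That route uses the Weil algebra and a triple complex relating
it to the forms on the nerve of $\G$. It yields an isomorphism in
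cohomology, from which the statement about cocycles is then extracted.
The bundle $E$ isolates what is needed for multiplicative forms, and it
produces the form itself in one step.

\end{document}
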